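\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{asump}{Assumption}
\newtheorem{cond}{Condition}
\newtheorem{examp}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{^{\sf T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\QEDB}{\hfill\ensuremath{\square}}

\begin{document}

\title{Learning Stochastic Generalized Nash Equilibria in Time Polylogarithmic in the Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known learning guarantees for stochastic monotone games control an error that is summed over the network. They certify that each of $N$ agents is close to a best response only after a number of rounds at least linear in $N$. This work shows that $O(\epsilon^{-2}\log^4(N/\epsilon))$ rounds of noisy gradient feedback suffice for all agents to be within $\epsilon$ of a best response simultaneously. The result holds in every monotone game with bounded actions and subgradients. It needs no smoothness, strong monotonicity, sparsity, or independence of the noise across agents, and the learning rule is uncoupled and uses constant step-sizes. Shared convex constraints are handled by projection in general, and by a fully distributed exact penalty under an error bound. We also show that $\Omega(\epsilon^{-2}\log N)$ rounds are necessary, and that estimating the equilibrium action of a single agent can require almost $N$ rounds, even in strongly monotone quadratic games on trees. The results are applied to network Cournot competition and to zero-sum polymatrix games.
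\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} a generalized Nash equilibrium problem (GNEP), both the cost and the feasible actions of an agent depend on what the other agents do \cite{Debreu,Rosen,FK07}. In the stochastic version the costs are expectations under an unknown distribution, and the agents must learn from samples. Yu, van der Schaar and Sayed \cite{Yu} studied this problem over networks. They replaced the shared constraints by smooth penalties and showed that, in strongly monotone games, stochastic gradient rules with small constant step-sizes $\mu$ settle within mean-square distance $O(\mu)$ of the penalized equilibrium.

Merely monotone games have also been treated, by regularization \cite{Koshal}, by growing batches \cite{Franci}, and by variance reduction \cite{Tao}. The dependence on the accuracy $\epsilon$ is by now well understood for stochastic monotone variational inequalities. Averaging makes the weak gap smaller than $\epsilon$ in $O(\epsilon^{-2})$ rounds \cite{JNT}. For Lipschitz operators, recursive regularization \cite{AllenZhu} achieves the same rate, up to logarithms, for the Euclidean residual \cite{ChenLuo,JLZ,Alacaoglu}.

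The dependence on the number of agents $N$ has remained polynomial. Every criterion above adds up the errors of all agents, whereas a profile is an approximate equilibrium only if {\em no} agent has a profitable deviation. Suppose each agent has an action set and a gradient noise of unit size. Then the total noise variance and the squared diameter of the joint action set are both of order $N$. The resulting bounds are listed in Table~\ref{tab}, and we know of none for general monotone games that is sublinear in $N$. A distributed algorithm is meant for networks that are too large to be handled centrally. It is therefore natural to ask whether an agent must really collect a million times more data because a million other agents are learning too.

\begin{table}[t]
\caption{Growth in $N$ of the Number of Rounds Required by Known Bounds.}
\label{tab}
\centering
\begin{tabular}{|l||l|l|c|}
\hline
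 & Operator & Quantity made small & Rounds\\ \hline\hline
Penalized gradient \cite{Yu} & Strongly monotone, Lipschitz & Network mean-square deviation & At least $N$\\ \hline
Mirror-prox \cite{JNT} & Monotone & Weak gap & $N^2$\\ \hline
Recursive regularization \cite{ChenLuo,JLZ,Alacaoglu} & Monotone, Lipschitz & Euclidean residual & $N\,\mathrm{polylog}\,N$\\ \hline
This work & Monotone, possibly discontinuous & Largest individual gap & $\log^4 N$\\ \hline
\end{tabular}
\end{table}

We show that the answer is no. Theorem~\ref{thm:main} gives a rule under which every agent is within $\epsilon$ of a best response after $O(\epsilon^{-2}\log^4(N/\epsilon))$ rounds. Without shared constraints, the agents observe only their own noisy subgradients and exchange nothing. The theorem also covers games that become monotone after the costs are rescaled by unknown weights, as in \cite{Rosen}, and the weights enter only through a logarithm. With arbitrary shared convex constraints, the same bound holds if the update is projected onto the feasible set. Theorem~\ref{thm:pen} replaces this projection by a nonsmooth exact penalty that each agent evaluates locally; the use of such penalties was left for future work in \cite{Yu}.

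Two lower bounds complete the picture. Theorem~\ref{thm:low} shows that our bound is optimal up to logarithmic factors. Theorem~\ref{thm:msd} shows that no comparable result holds for the distance to equilibrium, which is the criterion used in \cite{Yu}. Agents can therefore stop having any reason to deviate exponentially sooner than they can find out where the equilibrium is.

The difficulty comes from noise and from nonsmoothness. With exact gradients and a Lipschitz constant independent of $N$, a logarithmic bound follows by regularizing and running a linearly convergent method to accuracy $1/\mathrm{poly}(N)$. Under noise, this accuracy costs $\mathrm{poly}(N)$ samples. Our rule instead ties each agent to an anchor by a friction force and lets its step scale with its distance from the anchor. An agent that stays put then injects almost no noise into the network. We prove that moving the anchors and raising the friction slightly halves a suitable measure of disequilibrium. After $O(\log N)$ such epochs, this measure is too small to hide even one dissatisfied agent.

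Several ingredients come from earlier work. The mirror map, and the use of a norm term to absorb the variance, are from parameter-free online learning \cite{JC}; clipping is combined with such methods in \cite{ZC}. Restarting with growing regularization is the idea of \cite{AllenZhu}, where the regularizer is quadratic, and multi-epoch $\ell_1$ methods are used for sparse recovery in \cite{ANW}. Our measure of disequilibrium is a Minty-type version of the inequality in Ekeland's principle \cite{Ekeland}, which is interpreted as a cost to move in \cite{AS}. Exact penalties for GNEPs are studied in \cite{FK10,Fukushima}. Theorem~\ref{thm:msd} combines moment matching \cite{LNS,CaiLow} with the amplification of small signals by sparse well-conditioned systems, a phenomenon also exploited in \cite{AKP}. The main new step is the halving argument of Theorem~\ref{thm:halve}.

\textbf{Notation}: Random quantities are in boldface, $\|\cdot\|$ is the Euclidean norm, $(x)_+=\max\{x,0\}$, and $\log$ is the natural logarithm. Constants hidden by $O(\cdot)$ are absolute unless stated otherwise.

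\section{Problem Setup}

Each agent $k\in\{1,\dots,N\}$ selects an action $w_k$ from a nonempty compact convex set $\cW_k\subset\mathbb{R}^{M_k}$. We write $w=\mathrm{col}\{w_1,\dots,w_N\}$ and $\cW=\cW_1\times\dots\times\cW_N$. The cost $J_k(w)=J_k(w_k;w_{-k})$ may depend on the actions $w_{-k}$ of all other agents. Shared constraints define the nonempty set
\begin{equation}
\cS\triangleq\{w\in\cW:\ g_q(w)\le0,\ q=1,\dots,L\},
\end{equation}
where each $g_q$ is convex and differentiable. An affine equality is written as two inequalities. As in \cite{Yu}, the function $g_q$ depends on the actions of a group $\cC_q$ of mutually neighboring agents, all of whom know it.

Let $\cZ$ be a nonempty closed convex subset of $\cW$; the cases of interest are $\cZ=\cW$ and $\cZ=\cS$. The gap of agent $k$ at $w\in\cZ$ is
\begin{equation}
\gap_k(w)\triangleq J_k(w)-\inf\{J_k(y_k;w_{-k}):\ (y_k,w_{-k})\in\cZ\}.
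\end{equation}
We call $w$ an {\em $\epsilon$-equilibrium} on $\cZ$ if $\gap_k(w)\le\epsilon$ for every $k$. For $\cZ=\cW$ this is an $\epsilon$-Nash equilibrium, and for $\cZ=\cS$ it is an $\epsilon$-solution of the GNEP.

\begin{asump} ({\bf Individual bounds})\label{as:bound}
Each $\cW_k$ has diameter at most $D$, and each $J_k$ is convex in $w_k$. There are Borel maps $F_k$ on $\cW$ such that $F_k(w)$ is a subgradient of $J_k(\cdot\,;w_{-k})$ at $w_k$ and $\|F_k(w)\|\le G$. \QEDB
\end{asump}

\begin{asump} ({\bf Weighted monotonicity})\label{as:mono}
There are weights $r_k\ge1$ such that $F=\mathrm{col}\{F_1,\dots,F_N\}$ satisfies
\begin{equation}
\langle F(w)-F(y),w-y\rangle\ge0\quad\text{for all }w,y\in\cW,\qquad\text{where }\ \langle x,y\rangle\triangleq\sum_k r_k\,x_k\tr y_k .
\end{equation}
\QEDB
\end{asump}
We set $\|x\|_1\triangleq\sum_k r_k\|x_k\|$ and $R\triangleq\sum_k r_k$. An ordinary monotone game has $r_k=1$ and $R=N$.

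In round $i$ the agents play a profile $\bm w_i$, and agent $k$ receives a vector $\bm f_{k,i}$. Let $\cF_i$ denote the history before this feedback arrives.

\begin{asump} ({\bf Noisy feedback})\label{as:noise}
For all $k$ and $i$, and some $b\ge0$,
\begin{equation}
\E\big[\|\bm f_{k,i}\|^2\,\big|\,\cF_i\big]\le G^2,\qquad\big\|\E[\bm f_{k,i}\,|\,\cF_i]-F_k(\bm w_i)\big\|\le b .
\end{equation}
\QEDB
\end{asump}
The usual stochastic subgradient has $b=0$. The noises of different agents may be arbitrarily dependent. Note that $G$ and $D$ describe a single agent. The next example shows that for the standard rule the dependence on $N$ is real, and is not caused by a loose analysis.

\begin{examp} ({\bf Gradient play needs order $N$ rounds})
Let $n=N-1$ agents share the cost $|w_1+\dots+w_n-1|$, and let agent $N$ have cost $-w_N$. All actions lie in $[-1,1]$. The game is monotone, with $G=1$ and $D=2$. Run projected gradient play from $w=0$ with exact gradients and a common step-size $\mu\le1$. If $\mu n\ge6$, the sum $w_1+\dots+w_n$ alternates between $0$ and $\mu n$, and its running average is at least $2$ from the second round on. Agent $1$ then has gap at least $1$ at every iterate and at every running average. If $\mu n<6$, agent $N$ has gap at least $1/2$ at all iterates and averages up to round $n/12$. \QEDB
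\end{examp}

\section{Stochastic Learning with Friction}

\subsection{Exact Penalty for Shared Constraints}

To avoid projecting onto $\cS$, the agents can work with the penalties
\begin{equation}
p(w)\triangleq\sum_{q}\big(g_q(w)\big)_+,\qquad p_k(w)\triangleq\sum_{q:\,k\in\cC_q}\big(g_q(w)\big)_+ .
\end{equation}
We write $\nabla p(w)$ for the subgradient $\sum_{q:\,g_q(w)>0}\nabla g_q(w)$. Its $k$th block $\nabla_kp(w)$ is a subgradient of $p_k$ in $w_k$, and agent $k$ can compute it from the actions of its neighbors. Whenever penalties are used we take $r_k=1$ and impose the following condition.

\begin{cond} ({\bf Error bound})\label{cond}
There are constants $A,H>0$ such that, for all $w\in\cW$ and all $k$,
\begin{equation}
\sum_{q:\,k\in\cC_q}\|\nabla_{w_k}g_q(w)\|\le A,\qquad\min_{y\in\cS}\|w-y\|_1\le H\,p(w).
\end{equation}
\QEDB
\end{cond}
Both sides of the second inequality are sums over the network, so $H$ need not grow with $N$.

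\begin{lemma} ({\bf Size-free error bounds})\label{lem:H}
\begin{itemize}
\item[(a)] Suppose each $\cW_k$ is a box with lower corner $0$, and $g_q(w)=c_q\tr w-h_q$ with $h_q\ge0$. If every entry of $c_q$ is either zero or at least $c_{\min}>0$, then $H=1/c_{\min}$ is admissible.
\item[(b)] Suppose $|g_q(w)-g_q(w')|\le A'\max_{k\in\cC_q}\|w_k-w_k'\|$ on $\cW$, and some $w^\circ\in\cW$ has $g_q(w^\circ)\le-\sigma$ for all $q$, where $0<\sigma\le A'D$. Let $\lambda=1-\sigma/(2A'D)$, and let ${\rm dist}$ be the distance in the network. Then an admissible value is
\[
H=\frac{2D}{\sigma}\max_q\sum_k\lambda^{{\rm dist}(k,\cC_q)} .
\]
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:H}.
\end{IEEEproof}
Part (a) covers capacity constraints on any network. Part (b) gives a constant independent of $N$ for general convex constraints when the size of a ball in the network grows polynomially with its radius, as in grids.

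A local algorithm does need some condition of this kind. Impose $w_k=w_{k+1}$ along a path, with $\cW_1$ equal to either $\{0\}$ or $\{1\}$. Then $p(w)<1/2$ can be ensured only after information has crossed the whole path.

\subsection{Learning Dynamics}

Time is divided into epochs. Choose a number of epochs $K\ge1$, a resolution $0<\delta\le1/(30K)$, and a bound $\chi\ge1$ on the spread of the step-sizes. The remaining parameters are
\begin{equation}\label{eq:par}
\beta=\frac{\delta D}{12\cdot2^{K}},\qquad\frac{\delta}{4\chi G}\le\mu_k\le\frac{\delta}{4G},\qquad T=\Big\lceil\frac{4\chi}{\delta^2}\log\Big(1+\frac D\beta\Big)\Big\rceil,\qquad\tau_j=(15j-3)\,\delta G .
\end{equation}
Each agent picks its constant step-size $\mu_k$ freely in this range. We use the mirror map and Bregman divergence
\begin{equation}
\psi(x)\triangleq(\|x\|+\beta)\log\Big(1+\frac{\|x\|}{\beta}\Big)-\|x\|,\qquad B(z,x)\triangleq\psi(z)-\psi(x)-\nabla\psi(x)\tr(z-x).
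\end{equation}

Fix any $a_0\in\cZ$. Epoch $j$ has the {\em anchor} $\bm a=\bm a_{j-1}$ and starts from $\bm w_0=\bm a$; rounds are numbered within the epoch. In round $i$, agent $k$ clips its feedback and adds a friction term:
\begin{equation}\label{eq:d}
\widehat{\bm f}_{k,i}=\min\Big\{1,\frac{G}{\delta\|\bm f_{k,i}\|}\Big\}\bm f_{k,i},\qquad\bm d_{k,i}=\widehat{\bm f}_{k,i}+\tau_j\frac{\bm w_{k,i}-\bm a_k}{\|\bm w_{k,i}-\bm a_k\|},
\end{equation}
where the friction term is zero if $\bm w_{k,i}=\bm a_k$. The next profile is
\begin{equation}\label{eq:step}
\bm w_{i+1}=\arg\min_{w\in\cZ}\ \sum_k r_k\Big[\bm d_{k,i}\tr w_k+\frac1{\mu_k}B(w_k-\bm a_k,\ \bm w_{k,i}-\bm a_k)\Big].
\end{equation}
Epochs $1,\dots,K$ last $T$ rounds each, and the new anchor is the average
\begin{equation}\label{eq:anchor}
\bm a_j=\frac1T\sum_{i=0}^{T-1}\bm w_i .
\end{equation}
The output is $\bm a_K$. Epoch $K+1$ starts from this output and continues indefinitely.

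When $\cZ=\cW$, problem \eqref{eq:step} splits into one problem per agent and the weights $r_k$ drop out. The rule is then {\em uncoupled}: an agent uses only its own feedback, its own action set, and the common parameters. For a scalar action, the update is to compute
\[
\bm\theta=\nabla\psi(\bm w_{k,i}-\bm a_k)-\mu_k\bm d_{k,i}
\]
and project $\bm a_k+\beta(e^{|\bm\theta|}-1)\,{\rm sign}(\bm\theta)$ onto $\cW_k$. When $\cZ=\cS$, step \eqref{eq:step} is a joint projection that uses the weights, and every played profile is feasible.

\section{Performance Analysis}

\subsection{Contraction Across Epochs}

For a level $\kappa\ge0$, define the {\em excess} of $w\in\cZ$ by
\begin{equation}\label{eq:excess}
\cE_\kappa(w)\triangleq\sup_{y\in\cZ}\big\{\langle F(y),w-y\rangle-\kappa\|w-y\|_1\big\}.
\end{equation}
The excess is nonnegative, and it is $(G+\kappa)$-Lipschitz in $w$ with respect to $\|\cdot\|_1$. For $\kappa=0$ it is the weak gap. For $\kappa>0$, each agent is granted an allowance proportional to the length of its deviation. An agent that does not deviate receives no allowance, which is why the excess controls individual gaps.

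\begin{lemma} ({\bf From excess to individual gaps})\label{lem:gap}
Under Assumption~\ref{as:bound}, for every $w\in\cZ$ and every $k$,
\begin{equation}
\gap_k(w)\le\kappa D+2\sqrt{GD\,\cE_\kappa(w)} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:gap}.
\end{IEEEproof}

Within an epoch, the error of the update is proportional to how far the agents move, apart from a term in the very small parameter $\beta$.

\begin{lemma} ({\bf Regret within an epoch})\label{lem:regret}
In any epoch $j\le K+1$ with anchor $\bm a$, for every $n\ge1$ not exceeding the length of the epoch and every $y\in\cZ$,
\begin{equation}\label{eq:regret}
\sum_{i<n}\langle\bm d_i,\bm w_i-y\rangle\le\frac{\log(1+D/\beta)}{\min_k\mu_k}\|y-\bm a\|_1+\sum_{i<n}\sum_k r_k\mu_k\big(\|\bm w_{k,i}-\bm a_k\|+\beta\big)\|\bm d_{k,i}\|^2 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:regret}.
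\end{IEEEproof}

The friction in an epoch exceeds the current level by $12\delta G$. The agents can overcome this margin only by using up excess, so their total movement is at most the old excess divided by about $10\delta G$. The error created during the epoch is about $5\delta G$ times that movement. The excess is thus halved, while the level rises by only $15\delta G$.

\begin{thm} ({\bf Geometric decay of the excess})\label{thm:halve}
Let Assumptions~\ref{as:bound}--\ref{as:noise} hold with $b\le\delta G/2$, and let $\kappa=15K\delta G$. Then
\begin{equation}\label{eq:decay}
\E\,\cE_\kappa(\bm a_K)\le2^{1-K}RGD .
\end{equation}
Moreover, the profiles played in epoch $K+1$ satisfy, for every $n\ge1$,
\begin{equation}\label{eq:play}
\frac1n\sum_{i<n}\E\,\cE_\kappa(\bm w_i)\le2^{-K}RGD/\delta .
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:halve}.
\end{IEEEproof}

Combining this theorem with Lemma~\ref{lem:gap} gives the main result.

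\begin{thm} ({\bf All agents learn in polylogarithmic time})\label{thm:main}
Let $0<\epsilon\le GD$ and $0<\alpha<1$, and choose
\begin{equation}\label{eq:K}
K=\Big\lceil2\log_2\frac{480\,R\,(GD)^3}{\alpha\epsilon^3}\Big\rceil,\qquad\delta=\frac{\epsilon}{30KGD}.
\end{equation}
Let Assumptions~\ref{as:bound}--\ref{as:noise} hold with $b\le\epsilon/(60KD)$. Then, with probability at least $1-\alpha$, the profile $\bm a_K$ is an $\epsilon$-equilibrium on $\cZ$. It is reached after
\begin{equation}\label{eq:rounds}
KT=O\Big(\chi\,\frac{G^2D^2}{\epsilon^2}\,\log^4\frac{2RGD}{\alpha\epsilon}\Big)
\end{equation}
rounds. For every $n\ge1$, the expected fraction of the next $n$ played profiles that are not $\epsilon$-equilibria is at most $\alpha$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}
Any upper bound on $R$ may be used in \eqref{eq:K}, so a polynomial estimate of the number of agents is enough. The bound does not involve the dimensions $M_k$, the network topology, or the strength of the coupling between agents. For $\cZ=\cS$ it requires no constraint qualification. Unequal step-sizes cost only the factor $\chi$, whereas the stability conditions in \cite{Yu} require them to be nearly equal. Unlike \cite{Yu}, we do need bounded action sets.

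\subsection{Fully Distributed Penalty Strategy}

Now run \eqref{eq:par}--\eqref{eq:anchor} on $\cZ=\cW$ with the feedback $\bm f_{k,i}+\rho\nabla_kp(\bm w_i)$, and with $G_\rho\triangleq G+\rho A$ in place of $G$. This strategy uses no multipliers and no projection onto $\cS$.

\begin{thm} ({\bf Shared constraints without projection})\label{thm:pen}
Let Assumptions~\ref{as:bound}--\ref{as:noise} and Condition~\ref{cond} hold with $r_k=1$ and $b=0$. Let $\rho\ge3GH$, $0<\epsilon\le GD$, $\zeta>0$ and $0<\alpha<1$, and choose
\begin{equation}
K=\Big\lceil\log_2\Big(\frac{2NG_\rho D}{\alpha}\max\Big\{\frac{16G_\rho D}{\epsilon^2},\frac{6A}{G\zeta}\Big\}\Big)\Big\rceil,\qquad\delta=\frac{\epsilon}{30KG_\rho D}.
\end{equation}
After $KT=O(\chi G_\rho^2D^2K^4/\epsilon^2)$ rounds, with probability at least $1-\alpha$, the profile $\bm w=\bm a_K$ has total constraint violation $p(\bm w)\le\zeta$ and satisfies
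\begin{equation}\label{eq:pengap}
J_k(\bm w)+\rho p_k(\bm w)\le J_k(y_k;\bm w_{-k})+\rho p_k(y_k;\bm w_{-k})+\epsilon\qquad\text{for all }k\text{ and all }y_k\in\cW_k .
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:pen}.
\end{IEEEproof}
By \eqref{eq:pengap}, no agent gains more than $\epsilon$ from a deviation that does not increase its own violation. This includes every deviation that satisfies its constraints. The penalty parameter can stay at $3GH$ for all $\epsilon$ and $\zeta$, and the violation $\zeta$ enters the number of rounds only through its logarithm.

\subsection{Tracking}

Because Theorem~\ref{thm:main} tolerates bias, it also applies to drifting games.

\begin{cor} ({\bf Tracking by every agent})\label{cor:track}
Suppose the costs change deterministically from round to round, with $\cZ$ fixed. Suppose each round's game and feedback satisfy Assumptions~\ref{as:bound}--\ref{as:noise} with $b=0$ and common $G$, $D$ and $r_k$, and each $F_k(w)$ changes by at most $v$ in norm per round. Let the agents repeat epochs $1,\dots,K$ cyclically with the parameters \eqref{eq:K}. If $v\le\delta G/(4KT)$, then at any given time after the first cycle, the latest output is an $\epsilon$-equilibrium of the current game with probability at least $1-\alpha$.
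\end{cor}
\begin{IEEEproof}
All feedback of the latest completed cycle was received within the last $2KT$ rounds. As feedback for the current game, it has bias at most $2KTv\le\delta G/2$. Theorem~\ref{thm:main} applies, since it holds for any starting point.
\end{IEEEproof}
The admissible drift is of order $\epsilon^3/(\chi G^2D^3K^5)$. Every agent therefore tracks with error $v^{1/3}$ up to logarithmic factors, which is the exponent known for a single agent with a convex cost \cite{BGZ}.

\subsection{Lower Bounds}

The next two results apply to all algorithms, including centralized and randomized ones that may choose any profile in each round and see the feedback of all agents.

\begin{thm} ({\bf A logarithm is necessary})\label{thm:low}
Let $N>4$ and $0<\epsilon\le GD/5$. Suppose an algorithm outputs an $\epsilon$-equilibrium on $\cW$ with probability at least $1/2$ in every game satisfying Assumptions~\ref{as:bound}--\ref{as:noise} with $r_k=1$ and $b=0$. Then it uses more than $G^2D^2\log(N/4)/(36\epsilon^2)$ rounds in the worst case.
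\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:low}.
\end{IEEEproof}

One might hope that, under the stronger hypotheses of \cite{Yu}, each agent could also get close to its equilibrium action in polylogarithmic time. This is impossible.

\begin{thm} ({\bf Locating the equilibrium takes almost $N$ rounds})\label{thm:msd}
Fix $0<\omega<1$. For infinitely many $N$ there is a family of $N$-agent quadratic games on a tree with the following properties.
\begin{itemize}
\item[(a)] Actions are scalar, the map $F$ is $\frac12$-strongly monotone and $\frac32$-Lipschitz, and the gradient noises are independent standard Gaussians. Assumptions~\ref{as:bound}--\ref{as:noise} hold with $r_k=1$, $b=0$ and $D=2$. The constant $G$ and the degree of the tree depend only on $\omega$.
\item[(b)] For every algorithm that uses at most $N^\omega$ rounds, there is a game in the family in which its estimate of the root's equilibrium action is wrong by more than $1/4$ with probability at least $1/3$.
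\end{itemize}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:msd}.
\end{IEEEproof}
Theorem~\ref{thm:main} applies to these same games. In particular, it cannot be proved by showing that each agent approaches its equilibrium action.

\section{Case Studies}

\subsection{Network Cournot Competition}

Consider the market model of \cite[Sec.~V]{Yu}. Factory $k$ ships $w_{k\ell}\in[0,\bar h]$ to each adjacent market $\ell$. The total supply $s_\ell=\sum_kw_{k\ell}$ may not exceed a capacity $h_\ell\in[0,\bar h]$. The expected cost is
\begin{equation}
J_k(w)=c_k\Big(\sum_\ell w_{k\ell}\Big)^2-\sum_\ell w_{k\ell}(\pi_\ell-\nu_\ell s_\ell),\qquad c_k,\nu_\ell\ge0,
\end{equation}
and the feedback is the gradient computed with noisy values of the coefficients. The game is monotone, because $F$ is the gradient of the convex function
\[
\sum_kc_k\Big(\sum_\ell w_{k\ell}\Big)^2+\sum_\ell\Big[\frac{\nu_\ell}2\Big(s_\ell^2+\sum_kw_{k\ell}^2\Big)-\pi_\ell s_\ell\Big].
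\]

Suppose every factory and every market has at most $\Delta$ links, and the coefficients and noise variances are bounded. Then $G$ and $D$ do not depend on $N$, we may take $A=\Delta$, and Lemma~\ref{lem:H}(a) gives $H=1$. By Theorem~\ref{thm:pen}, after $O(\epsilon^{-2}\log^4(N/(\alpha\epsilon\zeta)))$ rounds no factory can gain more than $\epsilon$ by a feasible change of shipments, and the total overflow of all markets is at most $\zeta$, with probability at least $1-\alpha$. The hidden constant depends only on $\Delta$, $\chi$ and the local bounds. Besides its own gradient, a factory needs one bit per round from each adjacent market, saying whether that market is over capacity.

\subsection{Zero-Sum Polymatrix Games with Payoff Feedback}

Consider a finite game with at most $m$ actions per agent and losses in $[0,1]$ whose mixed extension is monotone. Zero-sum polymatrix games are the standard example. There, the usual no-regret argument bounds each agent's gap by the sum of the average regrets of all agents \cite{CaiDask,CCDP}, so it needs order $N^2$ rounds under noisy feedback.

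Suppose the agents sample their actions independently, and each sees only its own realized loss. For $\epsilon\le1$, restrict every agent to mixtures that put weight $\epsilon/2$ on the uniform distribution. This raises the cost of a best response by at most $\epsilon/2$. The importance-weighted estimate of the loss vector is then unbiased, with second moment at most $G^2=2m^2/\epsilon$, and $D=\sqrt2$. Apply Theorem~\ref{thm:main} with accuracy $\epsilon/2$ and $\chi=1$. Without any communication, the agents reach an $\epsilon$-Nash equilibrium with probability at least $1-\alpha$ after
\[
O\big(m^2\epsilon^{-3}\log^4(2Nm/(\alpha\epsilon))\big)
\]
plays of the game.

\section{Conclusion}

In monotone stochastic games, all agents can learn an approximate best response from as much data per agent as a single learner needs, up to factors polylogarithmic in $N/\epsilon$. The same is false for the distance to equilibrium. Two questions remain. The exact power of $\log N$ lies between one and four, and we have not determined it or tried to optimize the constants. We also do not know whether, on networks whose balls grow exponentially, a fully distributed strategy can attain a polylogarithmic bound for general constraints under a uniform Slater condition alone.

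\appendices

\section{Proof of Lemma~\ref{lem:H}}\label{app:H}

(a) Visit the constraints one at a time. If the current constraint is violated, lower the coordinates that appear in it until it holds with equality. This is possible because $h_q\ge0$. Lowering coordinates never increases any constraint function. The step for constraint $q$ therefore lowers the sum of the coordinates by at most $(g_q(w))_+/c_{\min}$, and the final point lies in $\cS$.

(b) Let $v_q=(g_q(w))_+$, and define $y\in\cW$ by
\[
t_k=\min\Big\{1,\ \max_q\frac{2v_q}{\sigma}\lambda^{{\rm dist}(k,\cC_q)}\Big\},\qquad y_k=w_k+t_k(w_k^\circ-w_k).
\]
Fix $q$ and let $t=\max_{k\in\cC_q}t_k$. The agents in $\cC_q$ are mutual neighbors, so $t_k\ge\lambda t$ for all $k\in\cC_q$. Comparing $y$ with $w+t(w^\circ-w)$ and using convexity gives
\[
g_q(y)\le(1-t)v_q-t\sigma+A'D(1-\lambda)t=(1-t)v_q-t\sigma/2 .
\]
Either $t=1$ or $t\ge2v_q/\sigma$, so the right side is at most zero. Hence $y\in\cS$. Finally,
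\[
\|w-y\|_1\le D\sum_kt_k\le\frac{2D}\sigma\sum_qv_q\sum_k\lambda^{{\rm dist}(k,\cC_q)} .
\]

\section{Proof of Lemma~\ref{lem:gap}}\label{app:gap}

Let $y=(y_k,w_{-k})\in\cZ$ and $y^t=w+t(y-w)$ for $t\in[0,1]$. Write $\cE=\cE_\kappa(w)$. Using $y^t$ in \eqref{eq:excess}, together with $r_k\ge1$, we obtain for $t>0$
\[
F_k(y^t)\tr(w_k-y_k)\le\kappa D+\cE/t .
\]
The left side is also at most $GD$. Since $\min\{x,x'\}\le\sqrt{xx'}$, it is at most $\kappa D+\sqrt{GD\cE/t}$. The convex function $t\mapsto J_k(y^t)$ has the bounded subgradient $F_k(y^t)\tr(y_k-w_k)$ at every $t\in[0,1]$, so it is the integral of this subgradient. Thus
\[
J_k(w)-J_k(y)=\int_0^1F_k(y^t)\tr(w_k-y_k)\,dt\le\kappa D+2\sqrt{GD\cE}.
\]

\section{Proof of Lemma~\ref{lem:regret}}\label{app:regret}

We argue along a sample path. The conjugate of $\psi$ is $\psi^*(\theta)=\beta(e^{\|\theta\|}-1-\|\theta\|)$. Its Hessian has radial eigenvalue $\beta e^{\|\theta\|}$ and tangential eigenvalue $\beta(e^{\|\theta\|}-1)/\|\theta\|$, so $\nabla^2\psi^*(\theta)\preceq\beta e^{\|\theta\|}I$. For $\theta=\nabla\psi(x)$ we have $\beta e^{\|\theta\|}=\|x\|+\beta$ and $\nabla\psi^*(\theta)=x$. Hence, whenever $\|h\|\le1/2$, Taylor's formula gives
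\begin{equation}\label{eq:stab}
\sup_{x'}\big\{h\tr(x-x')-B(x',x)\big\}=\psi^*(\theta-h)-\psi^*(\theta)+h\tr\nabla\psi^*(\theta)\le\frac{e^{1/2}}2(\|x\|+\beta)\|h\|^2\le(\|x\|+\beta)\|h\|^2 .
\end{equation}
For $j\le K+1$ we have $\tau_j\le27K\delta G\le G$. Therefore $\mu_k\|\bm d_{k,i}\|\le\frac\delta{4G}\big(\frac G\delta+G\big)\le\frac12$.

Put $\bm x_{k,i}=\bm w_{k,i}-\bm a_k$ and $\bm z_k=y_k-\bm a_k$. The optimality condition for \eqref{eq:step} is
\[
\sum_k\frac{r_k}{\mu_k}\big[\mu_k\bm d_{k,i}+\nabla\psi(\bm x_{k,i+1})-\nabla\psi(\bm x_{k,i})\big]\tr(\bm z_k-\bm x_{k,i+1})\ge0 .
\]
By the three-point identity for $B$, it implies
\[
\langle\bm d_i,\bm w_i-y\rangle\le\sum_k\frac{r_k}{\mu_k}\Big[B(\bm z_k,\bm x_{k,i})-B(\bm z_k,\bm x_{k,i+1})+\mu_k\bm d_{k,i}\tr(\bm x_{k,i}-\bm x_{k,i+1})-B(\bm x_{k,i+1},\bm x_{k,i})\Big].
\]
Bound the last two terms by \eqref{eq:stab} with $h=\mu_k\bm d_{k,i}$, and sum over $i$. The first two terms telescope to at most
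\[
B(\bm z_k,0)=\psi(\bm z_k)\le\|\bm z_k\|\log(1+D/\beta).
\]
This proves \eqref{eq:regret}.

\section{Proof of Theorem~\ref{thm:halve}}\label{app:halve}

Dividing actions by $D$ and costs by $GD$ preserves the form of the algorithm, so we may assume $G=D=1$. Let
\[
\kappa_j=15j\delta,\qquad e_j=\E\,\cE_{\kappa_j}(\bm a_j).
\]
Then $e_0\le R$. Fix an epoch $j\le K+1$, and write $\bm a=\bm a_{j-1}$ and $\tau=\tau_j$. Note that $\tau=\kappa_{j-1}+12\delta\le1$ and $\kappa_j=\tau+3\delta$.

{\em Step 1: A pathwise inequality.} Decompose the clipped feedback as
\[
\widehat{\bm f}_{k,i}=F_k(\bm w_i)+\bm b_{k,i}+\bm\xi_{k,i},\qquad\bm\xi_{k,i}=\widehat{\bm f}_{k,i}-\E[\widehat{\bm f}_{k,i}|\cF_i].
\]
Clipping changes $\bm f_{k,i}$ by $(\|\bm f_{k,i}\|-1/\delta)_+\le\delta\|\bm f_{k,i}\|^2/4$. With Assumption~\ref{as:noise} and Minkowski's inequality, this gives
\begin{equation}\label{eq:mom}
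\|\bm b_{k,i}\|\le b+\frac\delta4\le\delta,\qquad\|\bm\xi_{k,i}\|\le\frac2\delta,\qquad\E[\|\bm\xi_{k,i}\|^2|\cF_i]\le1,\qquad\mu_k\E[\|\bm d_{k,i}\|^2|\cF_i]\le\frac\delta4(1+\tau)^2\le\delta .
\end{equation}
For the first $n$ rounds of the epoch, define
\begin{gather*}
\bm m=\frac1n\sum_{i<n}\|\bm w_i-\bm a\|_1,\qquad\bar{\bm\xi}=\frac1n\sum_{i<n}\bm\xi_i,\\
\bm U=\frac1n\sum_{i<n}\Big[\sum_kr_k\mu_k\big(\|\bm w_{k,i}-\bm a_k\|+\beta\big)\|\bm d_{k,i}\|^2-\langle\bm\xi_i,\bm w_i-\bm a\rangle\Big].
\end{gather*}
These variables are bounded and do not depend on the comparison point $y$. Since $\bm w_i$ and $\bm a$ are $\cF_i$-measurable, \eqref{eq:mom} yields
\begin{equation}\label{eq:U}
\E\,\bm U\le\delta\,\E\,\bm m+\delta\beta R .
\end{equation}
The friction term in \eqref{eq:d} is a subgradient of $\tau\|w_k-\bm a_k\|$. It therefore contributes at least $\tau\|\bm w_i-\bm a\|_1-\tau\|y-\bm a\|_1$ to $\langle\bm d_i,\bm w_i-y\rangle$. The bias contributes at least $-\delta\|\bm w_i-\bm a\|_1-\delta\|y-\bm a\|_1$. Inserting both bounds into \eqref{eq:regret} shows that, simultaneously for all $y\in\cZ$,
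\begin{equation}\label{eq:key}
\frac1n\sum_{i<n}\langle F(\bm w_i),\bm w_i-y\rangle+(\tau-\delta)\bm m\le\Big(\tau+\delta+\frac{\log(1+1/\beta)}{n\min_k\mu_k}\Big)\|y-\bm a\|_1+\langle\bar{\bm\xi},y-\bm a\rangle+\bm U .
\end{equation}

{\em Step 2: The old excess bounds the movement.} Using $\bm w_i$ as the comparison point in the definition of $\cE_{\kappa_{j-1}}(\bm a)$ gives
\[
\langle F(\bm w_i),\bm w_i-\bm a\rangle\ge-\cE_{\kappa_{j-1}}(\bm a)-\kappa_{j-1}\|\bm w_i-\bm a\|_1 .
\]
Now take $y=\bm a$ in \eqref{eq:key}. Since $\tau-\delta-\kappa_{j-1}=11\delta$, we get $11\delta\,\bm m\le\cE_{\kappa_{j-1}}(\bm a)+\bm U$. By \eqref{eq:U}, for every $n$,
\begin{equation}\label{eq:move}
10\delta\,\E\,\bm m\le e_{j-1}+\delta\beta R .
\end{equation}

{\em Step 3: The movement bounds the new excess.} Let $j\le K$ and $n=T$. By \eqref{eq:par}, the fraction on the right of \eqref{eq:key} is at most $\delta$. Since $\|y_k-\bm a_k\|\le1$,
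\[
\langle\bar{\bm\xi},y-\bm a\rangle\le\delta\|y-\bm a\|_1+\bm V,\qquad\bm V\triangleq\sum_kr_k\big(\|\bar{\bm\xi}_k\|-\delta\big)_+ .
\]
By Assumption~\ref{as:mono} and \eqref{eq:anchor}, the first term of \eqref{eq:key} is at least $\langle F(y),\bm a_j-y\rangle$. By convexity of the norm, $\|y-\bm a\|_1\le\|y-\bm a_j\|_1+\bm m$. Hence \eqref{eq:key} gives
\[
\langle F(y),\bm a_j-y\rangle-(\tau+3\delta)\|y-\bm a_j\|_1\le(\tau+3\delta)\bm m-(\tau-\delta)\bm m+\bm U+\bm V .
\]
The friction $\tau$ cancels on the right side. Taking the supremum over $y$, we obtain
\begin{equation}\label{eq:new}
\cE_{\kappa_j}(\bm a_j)\le4\delta\,\bm m+\bm U+\bm V .
\end{equation}

To bound $\bm V$ we use Bernstein's inequality for martingales in a Hilbert space, which follows from \cite[Theorem~3.4]{Pinelis}. If the increments have norm at most $c$ and their conditional second moments sum to at most $\sigma^2$, then their sum has norm at least $u$ with probability at most $2\exp\big(-u^2/(2\sigma^2+2cu/3)\big)$. We apply it to each agent separately, with $c=2/\delta$, $\sigma^2=T$ and $u=\delta T$. Since $\delta^2T\ge4\log(1+1/\beta)$,
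\[
\Prob\big(\|\bar{\bm\xi}_k\|\ge\delta\big)\le2e^{-0.3\,\delta^2T}\le2\beta .
\]
As $\|\bar{\bm\xi}_k\|\le2/\delta$, it follows that $\E\,\bm V\le4\beta R/\delta$.

{\em Step 4: The recursion.} Take expectations in \eqref{eq:new} and use \eqref{eq:U} and \eqref{eq:move}:
\[
e_j\le5\delta\,\E\,\bm m+\delta\beta R+\frac{4\beta R}\delta\le\frac{e_{j-1}}2+\frac{6\beta R}\delta .
\]
Therefore $e_K\le2^{-K}R+12\beta R/\delta=2^{1-K}R$, which is \eqref{eq:decay}.

In epoch $K+1$, inequality \eqref{eq:move} gives $\E\,\bm m\le0.3\cdot2^{-K}R/\delta$ for every $n$. Since $\kappa_K\le1/2$, the excess $\cE_{\kappa_K}$ is $\frac32$-Lipschitz. The left side of \eqref{eq:play} is thus at most
\[
e_K+\tfrac32\,\E\,\bm m\le2^{-K}R\,(2+0.45/\delta)\le2^{-K}R/\delta .
\]

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $\bar\epsilon=\epsilon/(GD)$. The bound on $b$ is exactly $b\le\delta G/2$, and $\kappa=15K\delta G$ satisfies $\kappa D=\epsilon/2$. By Lemma~\ref{lem:gap}, a profile is an $\epsilon$-equilibrium whenever its excess is at most $\bar\epsilon^2GD/16$.

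By \eqref{eq:decay} and Markov's inequality, $\bm a_K$ fails this test with probability at most $32R2^{-K}/\bar\epsilon^2\le\alpha$. By \eqref{eq:play}, the expected fraction of failing rounds in epoch $K+1$ is at most
\[
\frac{16R2^{-K}}{\delta\bar\epsilon^2}=\frac{480\,RK2^{-K}}{\bar\epsilon^3}\le\frac{480\,R\,2^{-K/2}}{\bar\epsilon^3}\le\alpha,
\]
where we used $K\le2^{K/2}$ for $K\ge4$. Finally, $\log(1+D/\beta)=\log(1+360K2^K/\bar\epsilon)=O(K)$. Hence $T=O(\chi K^3/\bar\epsilon^2)$, which gives \eqref{eq:rounds}.

\section{Proof of Theorem~\ref{thm:pen}}\label{app:pen}

The map $F^\rho=F+\rho\nabla p$ is monotone because $p$ is convex, and its $k$th block is a subgradient of $J_k+\rho p_k$ in $w_k$. The penalized game and its feedback therefore satisfy Assumptions~\ref{as:bound}--\ref{as:noise} with $G_\rho$ in place of $G$. The level in Theorem~\ref{thm:halve} is $\kappa=\epsilon/(2D)\le G/2$. By that theorem and Markov's inequality, with probability at least $1-\alpha$ the excess $\cE$ of the output $w$ in the penalized game satisfies
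\[
\cE\le\min\Big\{\frac{\epsilon^2}{16G_\rho D},\ \frac{G\zeta}{6A}\Big\}.
\]
On this event, Lemma~\ref{lem:gap} gives \eqref{eq:pengap}.

For feasibility, choose $y\in\cS$ with $\|w-y\|_1\le Hp(w)$, and let $y^t=w+t(y-w)$. Using $y^t$ in the definition of the excess, together with $\|F_k\|\le G$, gives for $t>0$
\[
\rho\langle\nabla p(y^t),w-y\rangle\le(G+\kappa)Hp(w)+\cE/t .
\]
The left side is also at most $\rho AHp(w)$. Its integral over $t\in[0,1]$ is $\rho p(w)-\rho p(y)=\rho p(w)$. As in Appendix~\ref{app:gap}, we conclude that
\[
\rho p(w)\le(G+\kappa)Hp(w)+2\sqrt{\rho AHp(w)\,\cE}.
\]
Since $(G+\kappa)H\le\rho/2$, this implies
\[
p(w)\le\frac{16AH\cE}\rho\le\frac{16A\cE}{3G}\le\zeta .
\]
The number of rounds follows as in Appendix~\ref{app:main}, because $\log(G_\rho D/\epsilon)=O(K)$.

\section{Proof of Theorem~\ref{thm:low}}\label{app:low}

Let $\cW_k=[0,D]$ and $J_k(w)=\bm\theta_kw_k$, where the $\bm\theta_k$ are independent and uniform on $\{\pm3\epsilon/D\}$. The feedback is $\bm\theta_k$ plus independent Gaussian noise of variance $G^2/2$. Since $\epsilon\le GD/5$, the assumptions hold. In an $\epsilon$-equilibrium, $w_k\le D/3$ if $\bm\theta_k>0$, and $w_k\ge2D/3$ otherwise. The output therefore reveals every sign.

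The feedback does not depend on the actions. After $t$ rounds, the Kullback--Leibler divergence between the two laws of one agent's data is $I=36\epsilon^2t/(GD)^2$. Any test between two equally likely laws errs with probability at least $e^{-I}/4$ \cite[Theorem~2.2]{Tsybakov}. By independence, all signs are identified with probability at most $(1-e^{-I}/4)^N$. If $I\le\log(N/4)$, this is at most $1/e<1/2$.

\section{Proof of Theorem~\ref{thm:msd}}\label{app:msd}

{\em The games.} Choose an integer $s\ge2$ with $1-1/s>\omega$. Let $\Delta=4^s$ and $\gamma=1/(2\sqrt\Delta)$. Take the complete $\Delta$-ary tree of height $h$. It has $n=\Delta^h$ leaves and $N\le2n$ nodes, and all limits below are as $h\to\infty$. A leaf $k$ has action set $[0,1]$ and an unknown parameter $\theta_k\in[-1,1]$. Every other node has action set $[-1,1]$. The costs are
\[
J_k=\tfrac12(w_k-\theta_k)^2\quad\text{for leaves},\qquad J_k=\tfrac12\Big(w_k-\gamma\!\!\sum_{\ell\text{ child of }k}\!\!(w_\ell-c_\ell)\Big)^2\quad\text{otherwise}.
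\]
Here $c_\ell$ equals a known constant $c\in[0,1]$ if $\ell$ is a leaf, and is zero otherwise.

We have $F(w)=(I-\gamma S)w+\text{const}$, where the parent--child matrix $S$ has norm $\sqrt\Delta$. This proves (a), with $G=2+\gamma\Delta$. In the unique equilibrium $w^\star$, leaf $k$ plays $(\theta_k)_+$, and every other node plays the projection of $\gamma\sum_\ell(w^\star_\ell-c_\ell)$ onto $[-1,1]$.

{\em Two priors.} Let $m=sh$, so that $4^m=n$, and let $\bm Z$ be binomial with parameters $2m$ and $1/2$. For a scale $u>0$, let $P_0$ and $P_1$ be the laws of $u(\bm Z-m)/m$ conditioned on $\bm Z$ being even and odd, respectively. Both are supported in $[-u,u]$. For any function $\varphi$,
\[
\E_{P_0}\varphi-\E_{P_1}\varphi=2^{1-2m}\sum_{z=0}^{2m}(-1)^z\binom{2m}z\varphi\Big(\frac{u(z-m)}m\Big).
\]
The sum is a finite difference of order $2m$, so the two laws have the same moments of all orders below $2m$. The second forward difference of $(z-m)_+$ is the indicator of $z=m-1$. Hence the two means of $(\bm\theta)_+$ differ by
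\[
\Gamma=\frac um\,2^{1-2m}\binom{2m-2}{m-1}\ge\frac u{4m^2}.
\]
Let $c$ be the midpoint of these means, and choose $u$ so that $(\gamma\Delta)^h\Gamma=1$. Since $(\gamma\Delta)^h=n^{(1-1/s)/2}$, we have
\begin{equation}\label{eq:u}
u\le4m^2n^{-(1-1/s)/2},
\end{equation}
which is less than $1$ for large $h$. Under hypothesis $0$ or $1$, draw the $\bm\theta_k$ independently from $P_0$ or $P_1$.

{\em The root separates the hypotheses.} For a node $k$ at height $i\ge1$, let
\[
\bm v_k=\gamma^i\sum_{\ell\text{ leaf below }k}\big((\bm\theta_\ell)_+-c\big).
\]
Its mean is $\pm(\gamma\Delta)^i\Gamma/2$, with the sign determined by the hypothesis. Since $\gamma\Delta>1$, this mean has absolute value at most $1/2$, with equality at the root. The squared ranges of the summands add up to at most $4^{-i}u^2$. Hoeffding's inequality gives
\[
\Prob\big(|\bm v_k-\E\bm v_k|\ge1/4\big)\le2e^{-1/(2u^2)} .
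\]
By \eqref{eq:u} and a union bound, with probability $1-o(1)$ none of these events occurs. In that case no projection is active at an internal node, so $\bm w^\star_k=\bm v_k$ for all internal $k$. The root's action is then above $1/4$ under one hypothesis and below $-1/4$ under the other. The sign of any estimate with error at most $1/4$ therefore identifies the hypothesis.

{\em The data do not separate them.} Given the played profile, the feedback of an internal node does not depend on the parameters. The feedback of a leaf is equivalent to $\bm\theta_k$ plus standard Gaussian noise. After $t=\lfloor N^\omega\rfloor$ rounds, the independent Gaussian variables $\bm Y_k$ with mean $\sqrt t\,\bm\theta_k$ and unit variance, obtained by rescaling the sample means, are sufficient. By \eqref{eq:u} and the choice of $s$, we have $u\sqrt t\le1/2$ for large $h$.

Let $\phi$ be the standard normal density and ${\rm He}_j$ the Hermite polynomials. Then
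\[
\phi(y-x)=\phi(y)\sum_{j\ge0}{\rm He}_j(y)\frac{x^j}{j!},\qquad\int|{\rm He}_j(y)|\,\phi(y)\,dy\le\sqrt{j!}\,.
\]
The terms with $j<2m$ cancel between the two priors. The total variation distance between the two laws of $\bm Y_k$ is thus at most
\[
\sum_{j\ge2m}\frac{(u\sqrt t)^j}{\sqrt{j!}}\le\frac{2}{n\sqrt{(2m)!}} .
\]
Summing over the $n$ leaves, the two laws of all the data are at distance $o(1)$. With equally likely hypotheses, every test errs with probability at least $1/2-o(1)$. The estimate therefore has error greater than $1/4$ with average probability at least $1/2-o(1)$. For large $h$, this probability is at least $1/3$ for some fixed value of the parameters, which proves (b).

\end{document}
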